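# Geometrical enhancement of the electric field: Sharp power laws for fractal nanostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest quasi-static electric field that a metal nanostructure of fractal dimension at most $D<3$ can produce. For a metal with quality factor $Q$ and a sample of size $R$, the enhancement is of order $Q\min(R,L_D)^{D/2}$. The saturation length $L_D$ is a power of $Q$ whose form changes at $D=1$ and $D=2$. Both the upper bound and its attainability are proved, up to constants for $D\ne2$ and up to a logarithm for $D=2$. This law replaces the exponential enhancement predicted by fractional calculus.

## I. Introduction

Light falling on a fractal metal cluster creates hot spots, where the field far exceeds the incident one. These have been studied through scaling theory and simulation [1,2], and self-similar chains of spheres have been proposed as nanolenses [3]. Baskin and Iomin [4] coarse-grained the quasi-static equation by fractional integration. Near the plasmon resonance they found a geometrical enhancement of size $\exp(3\varepsilon_d r/2\,\mathrm{Im}\,\varepsilon_m)$. Here $\varepsilon_m$ and $\varepsilon_d$ are the permittivities of metal and host, and $r$ is distance in units of the smallest self-similarity scale $l_0$.

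Rigorous limits have come from energy conservation. They involve the quality factor [5]

$$Q=\frac1\eta=\frac{|\varepsilon_m-\varepsilon_d|^2}{\varepsilon_d\,\mathrm{Im}\,\varepsilon_m}.$$

The closest result to ours is that of Michon *et al.* [6]. In the near field, a metal volume $V$ at distance $l_0$ enhances the field by at most a constant times $Q(V/l_0^3)^{1/2}$. This bound grows indefinitely with the sample, and the large structures tested in [6] fall far below it. Local conservation laws give tighter numerical bounds for a given design region [7].

In this paper we determine how the optimum depends on size, loss and dimension. Set $l_0=\varepsilon_d=1$, and let the incident field be the unit vector $e_z$. The metal occupies a measurable set $\Omega$ obeying the fractal mass bound

$$|\Omega\cap B_r(x)|\le Ar^D\qquad\text{for all balls with } r\ge1.\tag{1}$$

Let $\mathcal E(R)$ be the supremum of $|E(0)|$ over all such $\Omega\subset B_R\setminus B_1$, where $B_r=B_r(0)$. Define

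$$L_D=\begin{cases}Q^{2/(3-D)},&0<D\le1,\\ Q,&1\le D\le2,\\ Q^{1/(3-D)},&2\le D<3.\end{cases}\tag{2}$$

**Theorem.** *Fix $A>0$, $0<D<3$ and $\Lambda\ge1$.*

*(a) If $\mathrm{Im}\,\varepsilon_m>0$, $Q\ge2$ and $R\ge1$, then*
$$\mathcal E(R)\le C\,Q\min(R,L_D)^{D/2},$$
*with $L_D$ replaced by $Q\ln Q$ when $D=2$. The same bound holds for the root-mean-square field in every unit ball, for every $\Omega\subset B_R$ obeying (1).*

*(b) If $\Lambda^{-1}\le-\mathrm{Re}\,\varepsilon_m\le\Lambda$, $\mathrm{Im}\,\varepsilon_m>0$ is small enough, and $R\ge6$, then*
$$\mathcal E(R)\ge c\,Q\min(R,L_D)^{D/2}.$$

Throughout, positive constants $c,C$ depend only on $A$, $D$ and, in part (b), $\Lambda$. The notation $\asymp$ means equality up to such constants. Dot products are bilinear, and $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm.

Part (a) adapts the weight method of Combes and Thomas [8]. Related estimates for matrices with power-law decay are given in [9]. For part (b), we prescribe the field first and then find a composite that supports it.

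## II. Homogenization briefly

Call a permittivity tensor and a metal fraction *attainable* if they are a limit of those of periodic mixtures of metal and host. We use two standard facts [10–12]. They apply to our complex permittivities because multiplication by one fixed phase gives both a positive real part, so that the problem is a coercive real system.

**(H1)** Attainable pairs form a compact set. It is closed under rotations and under forming periodic composites or coated-sphere assemblages of attainable materials, with the metal fractions averaged. Cores of permittivity $a$ and volume fraction $t$, in an isotropic coating $b$, give

$$H(a,b,t)=b\,\frac{(1+2t)a+2(1-t)b}{(1-t)a+(2+t)b}.$$

For a diagonal core tensor, this formula applies to each entry.

**(H2)** Let $(\varepsilon^*(x),\vartheta(x))$ be measurable, attainable almost everywhere, and equal to $(1,0)$ outside $B_R\setminus B_1$. Then there are sets $\Omega_n\subset B_R\setminus B_1$ whose characteristic functions converge weak-$*$ to $\vartheta$. Their electric fields converge weakly in $L^2_{\rm loc}$ to the field in the medium $\varepsilon^*$.

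Milton showed that all real symmetric tensors can be approached as the loss vanishes [13]. We need a quantitative statement, so we introduce the discs

$$\mathcal D(\tau)=\{a\in\mathbb C:\ \mathrm{Im}\,a\ge\tau(1+|a|^2)\}.$$

**Lemma 1.** *Assume the hypotheses of (b) and fix $0<\lambda\le1$. There is a constant $C_0$, depending on $\lambda$ and $\Lambda$, such that the following holds for small $\eta$, with $\sigma=C_0\eta$. Let $0<f\le1$, and let the matrix $\mathsf a$ have real orthonormal eigenvectors and eigenvalues in $\mathcal D(\sigma/4)$. Then $1+f\mathsf a$ is attainable with metal fraction at most $\lambda f$.*

*Proof.* We start with isotropic values. For real $a,b$ of opposite signs with $|a|\neq2|b|$, the map $t\mapsto H(a,b,t)$ is a nonconstant Möbius map. It runs from $b$ to $a$, through $0$ if $|a|<2|b|$ and through $\infty$ if $|a|>2|b|$.

Put $\kappa=-\mathrm{Re}\,\varepsilon_m$, and take as core whichever of $-\kappa$ and $1$ has the smaller modulus. Some $t$ then gives $a_0=-\min(\kappa,1)/4$. With the actual metal, the same geometry gives $a_1=a_0+O(\eta)$.

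The arcs $\gamma_1(s)=H(a_1,1,s)$ and $\gamma_2(s)=H(1,a_1,1-s)$ both join $1$ to $a_1$. With $a_0$ in place of $a_1$, the first passes through $0$ and the second through $\infty$. In the coordinate $\zeta=(a-i)/(a+i)$, the actual arcs therefore form a loop within $O(\eta)$ of one that goes once round the unit circle.

The continuous family of attainable values $H(\gamma_1(s),\gamma_2(s),t)$ maps the boundary of the unit square onto this loop. By the winding number, the family covers a disc $|\zeta|\le1-C_1\eta$. Since $1-|\zeta|\ge\mathrm{Im}\,a/(1+|a|^2)$, all of $\mathcal D(C_1\eta)$ is attainable.

Next we obtain diagonal tensors. In the periodic unit cube, place three disjoint square rods of side $1/4$, with axes $(\cdot,0,\frac12)$, $(\frac12,\cdot,0)$ and $(0,\frac12,\cdot)$. Put $\tau=2C_1\eta$. Give the rods permittivities $\beta_j\in\mathcal D(\tau)$ and the remaining matrix the permittivity $i\tau$. All four values are attainable, and $\varepsilon^*$ is diagonal by reflection symmetry.

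Choose a fixed real Lipschitz function $u_0$, with $u_0-x_1$ periodic, that equals $x_1$ on rod 1 and is constant on each copy of the other rods. Write the cell solution as $u=u_0+v$ with $v$ periodic. The integral of $\partial_1v$ over rod 1 vanishes, so

$$\int\varepsilon|\nabla v|^2=-i\tau\int_{\rm matrix}\nabla u_0\cdot\nabla\bar v .$$

Since $\mathrm{Im}\,\varepsilon\ge\tau$, this gives $\|\nabla v\|\le C$. From $\varepsilon^*_{11}=\int\varepsilon\nabla u\cdot\nabla u_0$, and likewise for the other axes, we get

$$|\varepsilon_{jj}^*-\beta_j/16|\le C_2\tau .$$

Now let $d_j\in\mathcal D(C_3\eta)$ with $C_3$ large. The polydisc $|\beta_j-16d_j|\le16C_2\tau$ lies in $\mathcal D(\tau)^3$. It is mapped continuously into itself by $\beta_j\mapsto\beta_j+16(d_j-\varepsilon^*_{jj})$. By Brouwer's theorem, $\mathrm{diag}(d_j)$ is attainable.

Finally, coat this material with host, using core fraction $t=\lambda f$. The equation $H(d,1,t)=1+fa$ has the solution

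$$d=1+\frac{a}{\lambda-(1-t)a/3}.$$

This real Möbius map has bounded coefficients and determinant $\lambda$. It therefore sends $\mathcal D(\sigma/4)$ into $\mathcal D(c\lambda\sigma)$. Taking $C_0$ large and rotating completes the proof. ∎

## III. Quasi-static field of a fractal

The field is a gradient and satisfies $\nabla\cdot(\varepsilon E)=0$. Let $P=(\varepsilon-1)E$, and let $\Gamma$ be the orthogonal projection onto gradients in $L^2(\mathbb R^3)^3$. Then

$$E=e_z-\Gamma P.$$

Off the diagonal, $\Gamma$ has the dipole kernel, whose norm is at most $|x-y|^{-3}$. Let $\chi$ be the characteristic function of $\Omega$, and let $q=1/(1-\varepsilon_m)$ be Bergman's spectral parameter [14]. Inside the metal $E=-qP$, and so

$$(T-q)P=\chi e_z,\qquad T=\chi\Gamma\chi .$$

The operator $T$ is self-adjoint and $\mathrm{Im}\,q=\eta$, whence $\|(T-q)^{-1}\|\le Q$. We shall localize this estimate near the origin. For now, $\Omega$ is allowed to meet $B_1$.

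### A. A weight adapted to the metal

Fix $L\ge1$, and put $r_k=2^kL$ for $k\ge0$ and $\langle x\rangle=\max(|x|,L)$. Let $S_k$ consist of those $t\in[r_k,2r_k]$ for which

$$\big|\{y\in\Omega:\ \big||y|-t\big|<s\}\big|\le C_*r_k^{D-1}s\qquad\text{for all }0<s\le50r_k.\tag{3}$$

Apply the one-dimensional weak maximal inequality to the radial distribution of the metal in $B_{52r_k}$. Its total mass is at most $Cr_k^D$, so $|S_k|\ge r_k/2$ when $C_*$ is large.

Define a continuous radial weight $w$ as follows. It equals $1$ on $B_L$ and $2^{-3k/2}$ at radius $r_k$. Between $r_k$ and $r_{k+1}$, it has constant slope on $S_k$ and zero slope elsewhere. Thus it changes only at radii where metal is scarce, and

$$w\asymp(L/\langle x\rangle)^{3/2},\qquad |\nabla w|\le Cw/\langle x\rangle .$$

The operator $M=wTw^{-1}-T$ has a kernel on $\Omega\times\Omega$ bounded by

$$|x-y|^{-3}\,|w(x)/w(y)-1|.$$

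Call $x,y$ *near* if $\langle x\rangle/2\le\langle y\rangle\le2\langle x\rangle$. For all other pairs, the kernel is at most $C\langle x\rangle^{-3/2}\langle y\rangle^{-3/2}$. Their contribution to $\|M\|$ is therefore at most

$$C\int_\Omega\langle x\rangle^{-3}dx\le CL^{D-3}.\tag{4}$$

For near pairs, the kernel is at most $C\langle x\rangle^{-1}|x-y|^{-2}$, and it vanishes unless $w(x)\ne w(y)$. Let $m(x,\varrho)$ be the volume of those $y\in\Omega\cap B_\varrho(x)$ that are near $x$ and have $w(y)\ne w(x)$. Schur's test bounds the near contribution by

$$C\sup_x\ \langle x\rangle^{-1}\sum_{\varrho=2^j\le6\langle x\rangle}\varrho^{-2}m(x,\varrho),\qquad j\in\mathbb Z.\tag{5}$$

We have three estimates:

$$m\le C\varrho^3,\qquad m\le A\varrho^D\ \ (\varrho\ge1),\qquad m\le C\langle x\rangle^{D-1}\varrho .$$

To prove the third, suppose $m>0$. Then some $t\in S_k$ lies between $|x|$ and $|y|$ for one of the points $y$ counted, with $\langle x\rangle/4\le r_k\le2\langle x\rangle$. The ball $B_\varrho(x)$ lies in the shell (3) with $s=2\varrho\le48r_k$, which gives the estimate.

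The first and third estimates bound the sum in (5) by $C\langle x\rangle^{(D-1)/2}$. The first and second bound it by $C$, $C\ln(2\langle x\rangle)$ or $C\langle x\rangle^{D-2}$, according as $D<2$, $D=2$ or $D>2$. Together with (4), this gives

$$\|M\|\le CL^{(D-3)/2}\quad\text{and}\quad\|M\|\le C\begin{cases}L^{-1},&D<2,\\ L^{-1}\ln 2L,&D=2,\\ L^{D-3},&D>2.\end{cases}\tag{6}$$

### B. The upper bound

Take $L=CL_D$, or $L=CQ\ln Q$ if $D=2$, with $C$ so large that $\|M\|\le\eta/2$. The equation $(T-q+M)wP=w\chi e_z$, together with (1) and (4), gives

$$\|wP\|\le2Q\|w\chi\|\le CQ\min(R,L)^{D/2}.$$

The part of $P$ inside $B_2$ produces a field of $L^2$ norm at most $C\|wP\|$. At each point of $B_1$, the rest produces a field of size at most

$$C\|wP\|\Big(\int_{\Omega\setminus B_2}|y|^{-6}w^{-2}dy\Big)^{1/2}\le C\|wP\|.$$

Here we used $w^{-2}\le C|y|^3$ and $D<3$. This bounds $\|E\|_{L^2(B_1)}$.

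Only (1) and $|\Omega|\le AR^D$ were used, so any point can serve as origin. If $B_1$ contains no metal, $E$ is harmonic there and the mean value property bounds $|E(0)|$. Part (a) is proved.

## IV. Surface plasmon resonance

We now assume the hypotheses of (b), and write $J=E+P$ for the displacement field. The structures will collect power over a large region and deliver it to a resonator of unit size.

### A. Radial fields

For Lipschitz complex functions $V(r)$ and $I(r)$, put

$$E=\nabla(V\cos\theta),\qquad J=\frac I{r^2}\cos\theta\,e_r-\frac{I'}{2r}\sin\theta\,e_\theta .\tag{7}$$

Then $\nabla\cdot J=0$, and

$$\mathrm{Im}(\bar E\cdot P)=r^{-2}\Big[\mathrm{Im}(\bar V'I)\cos^2\theta+\tfrac12\mathrm{Im}(\bar VI')\sin^2\theta\Big].$$

Call $F=\mathrm{Im}(\bar VI)$ the flux. If $\bar V'I$ and $\bar VI'$ are real, the field is *lossless* and $F$ is constant. Uniform fields $E_*e_z$ and $J_*e_z$ correspond to $(V,I)=(E_*r,J_*r^2)$.

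**Lemma 2.** *Let $(V_1,I_1)$ and $(V_0,I_0)$ have the same flux $F>0$. On any interval of length $\ell$, a lossless path joins the first to a phase multiple of the second. Along it,*
$$|V|+\ell|V'|\le C\max(|V_0|,|V_1|),\qquad |I|+\ell|I'|\le C\max(|I_0|,|I_1|).$$

*Proof.* Adding a real multiple of $V$ to $I$, at fixed $V$, is lossless. So is the move with the roles exchanged. Make three such moves, each linear in $r$.

1. Change $I$ until $|I|=\max(|I_0|,|I_1|)$.
2. Change $V$ until $|V|=|V_0|$. This is possible because the least modulus available is $F/|I|\le|V_0|$.
3. Change $I$ until $I/V=I_0/V_0$. This is possible because both ratios have imaginary part $F/|V_0|^2$.

The bounds follow from convexity of the modulus. ∎

### B. Converting power into field

A *trial field* consists of a measurable function $0\le f\le1$, with $W=\{f>0\}\subset B_R$, and fields $E_t,P_t$ on $W$. We extend $P_t$ by zero. We require three properties:

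1. $\int_{B_r(x)}f\le A_0r^D$ for all $x$ and $r\ge1$, with $A_0$ depending only on $D$.
2. $\mathrm{Im}(\bar E_t\cdot P_t)\ge0$ almost everywhere.
3. In $B_3$ we have $f=1$, $E_t=E_*e_z$ and $E_t+P_t=J_*e_z$, with $\Pi=\mathrm{Im}(\bar E_*J_*)>0$.

Thus $\Pi$ measures the power delivered to $B_3$. The residual, the stored energy and the size of the residual are

$$\rho=E_t-e_z+\Gamma P_t,\qquad U=\int_W\Big(f|E_t|^2+\frac{|P_t|^2}f\Big),\qquad\Delta=\int_Wf|\rho|^2 .$$

**Lemma 3.** *There is $c_0>0$ such that, for small $\eta$,*

$$\eta U+\Delta/\eta\le c_0\Pi\quad\Longrightarrow\quad\mathcal E(R)^2\ge c\,Q\,\Pi .\tag{8}$$

*Proof.* Take $\sigma$ from Lemma 1, with $\lambda=\min(1,A/2A_0)$. Let $K\ge1$ be a constant to be fixed below, and let $\eta$ be so small that $K\sigma$ is small.

*The resonator.* We replace the field in $B_3$ by one of the form (7). In $B_1$, take $E_t=he_z$, $P_t=0$ and $f=0$. In the shell $\Sigma=B_2\setminus B_1$, continue it as the exact solution for permittivity $\varepsilon=1+iK\sigma$. That is, solve $I=\varepsilon r^2V'$ and $I'=2\varepsilon V$. Then

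$$F(2)=K\sigma\int_1^2\big(r^2|V'|^2+2|V|^2\big)dr=7K\sigma|h|^2\big(1+O(K\sigma)\big).$$

Choose $|h|$ so that $F(2)=27\Pi$. Then $|h|^2\asymp\Pi/K\sigma$. On $2<r<3$, use Lemma 2 to join this solution to $(3E_*,9J_*)$, which fixes the phase of $h$.

The potential and normal displacement at $r=3$ are unchanged. The change in $E_t$ is therefore a compactly supported gradient, and the change in $E_t+P_t$ is divergence-free. Hence $\rho$ is unchanged. Property 2 still holds, and the new stored energy satisfies $U'\le C(U+|h|^2)$, with $C$ independent of $K$.

*The material.* Write $\hat E_t=\sqrt fE_t$ and $\hat P_t=P_t/\sqrt f$. On $W\setminus\Sigma$, define

$$\tilde E=\hat E_t-i\sigma\hat P_t,\qquad\tilde P=\hat P_t+i\sigma\hat E_t .$$

At each point, the symmetric part of $\mathrm{Im}(\bar E_t\otimes P_t)$ has nonnegative trace. Every real symmetric matrix has an orthonormal basis in which its diagonal entries are equal. In this basis, all the numbers $s_j=\mathrm{Im}(\overline{\hat E_{t,j}}\hat P_{t,j})$ are nonnegative. With $n_j=|\hat E_{t,j}|^2+|\hat P_{t,j}|^2$, we find

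$$\mathrm{Im}(\overline{\tilde E_j}\tilde P_j)=(1+\sigma^2)s_j+\sigma n_j\ge\sigma n_j,\qquad|\tilde E_j|^2+|\tilde P_j|^2\le4n_j .$$

Thus $a_j=\tilde P_j/\tilde E_j$ lies in $\mathcal D(\sigma/4)$. If $n_j=0$, take $a_j=i$. This defines a matrix $\mathsf a$ as in Lemma 1, with $\tilde P=\mathsf a\tilde E$. On $\Sigma$, set $\mathsf a=iK\sigma$, $\tilde E=E_t$ and $\tilde P=P_t$.

By Lemma 1, $\varepsilon^*=1+f\mathsf a$ is attainable with a metal fraction $\vartheta\le\lambda f$. The admissible choices at each point form a compact set, so the measurable selection theorem lets us take $\mathsf a$ and $\vartheta$ measurable.

*The error.* Let $E,P$ be the exact fields in $\varepsilon^*$. Put $e=\sqrt fE-\tilde E$ and $p=P/\sqrt f-\tilde P$. Then $p=\mathsf ae$, and so

$$X:=\mathrm{Im}\int_W\bar e\cdot p\ge\frac\sigma4\big(\|e\|^2+\|p\|^2\big).$$

On $W$ we have $E-E_t+\rho=-\Gamma(P-P_t)$. Since $\Gamma$ is self-adjoint,

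$$\mathrm{Im}\int_W\overline{(e+g_1)}\cdot(p+g_2)=0,\qquad g_1=\tilde E-\hat E_t+\sqrt f\rho,\quad g_2=\tilde P-\hat P_t .$$

Both $g_1$ and $g_2$ have norm at most $Z=\sigma\sqrt{U'}+\sqrt\Delta$. Therefore $X\le4Z\sqrt{X/\sigma}+Z^2$, which gives $X\le18Z^2/\sigma$.

On the other hand, $X\ge K\sigma\|E-E_t\|_{L^2(\Sigma)}^2$. In $B_2$, the difference $E-E_t$ is the gradient of a function that is harmonic in $B_1$. By the Dirichlet principle, its energy in $B_1$ is at most a constant times its energy in $\Sigma$. The mean value property now yields

$$|E(0)-he_z|^2\le\frac{C_4}K\big(|h|^2+U+\Delta/\sigma^2\big),$$

with $C_4\ge1$ independent of $K$. Fix $K=8C_4$. For small $c_0$, the hypothesis in (8) gives $U+\Delta/\sigma^2\le|h|^2$. Hence $|E(0)|\ge|h|/2$.

*The two-phase structure.* Take the sets $\Omega_n$ from (H2). Their fields are harmonic in $B_1$, so they converge at the origin. The characteristic functions of balls, restricted to $B_R$, form a precompact set in $L^1$. Hence $|\Omega_n\cap B_r(x)|$ converges uniformly in $x$ and $r$ to $\int_{B_r(x)}\vartheta$, which is at most $Ar^D/2$ for $r\ge1$. Thus $\Omega_n$ satisfies (1) for large $n$. ∎

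### C. A dilute lens

Let $L\ge6$ and $\mu\ge1$. Take $f=\min\{1,(r/3)^{D-3}\}$ in $B_L$ and $f=0$ outside. Property 1 holds because the integral over a ball is largest when the ball is centred at the origin.

We use the fields (7). For $r\ge L$, take

$$V=r-i\mu L^3r^{-2},\qquad I=r^2V'.$$

Here $P_t=0$, and the flux is $3\mu L^3$. For $3\le r\le L/2$, take

$$V=v\,r^{-(1+i)/2},\qquad I=(1+i)rV,\qquad|v|^2=3\mu L^3 .$$

Then $\bar V'I=-|V|^2$ and $\bar VI'=|V|^2$. This field is lossless and also has flux $3\mu L^3$. It is a converging wave of the kind known in radially hyperbolic spheres [15].

Join the two solutions on $L/2\le r\le L$ by Lemma 2, which fixes the phase of $v$. Continue into $B_3$ with uniform fields. The field equations hold exactly, so $\Delta=0$, and $\Pi=\mu L^3/9$.

The fields are $O(\mu)$ in the joining layer, $O(|v|r^{-3/2})$ for $3\le r\le L/2$, and $O(|v|)$ in $B_3$. Consequently

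$$U\le C\mu^2L^{6-D}+C|v|^2\int_3^Lr^{2-D}dr\le C\mu^2L^{6-D}.$$

Choose $\mu=\delta QL^{D-3}$, where $\delta$ is a small constant. Then $\eta U/\Pi\le C\delta$, and Lemma 3 gives

$$\mathcal E(L)\ge cQL^{D/2}\qquad\text{for }6\le L\le(\delta Q)^{1/(3-D)}.\tag{9}$$

Since $\mathcal E$ is nondecreasing, this proves (b) for $D\ge2$.

### D. A bundle of needles

For $D<2$, power can be collected from further away. We use the idea of Alù and Engheta [16], in which a core of large permittivity inside a coating of near-zero permittivity acts as a wire.

Let $L\ge6$ and $n=\lceil L^{(D-1)/2}\rceil$, so that $n=1$ for $D\le1$. Divide the square $[-3,3]^2$ into $n^2$ equal squares with centres $\xi_j$. For $|z|<2L$, put

$$t=\max(1,|z|/3),\qquad s=3t^{(D-1)/2}/n .$$

The $j$th *core* consists of the points

$$X_j(y,z)=(t\xi_j+sy,\ z),\qquad y\in[-1,1]^2 .$$

The cores have disjoint interiors, and for $|z|\le3$ they fill the cube $[-3,3]^3$. Let $W$ be the union of the *needles* obtained by allowing $y\in[-2,2]^2$. Let $f$ be its characteristic function. Then $W\subset B_{6L}$, and its cross-section has area at most $144\,t^{D-1}$.

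We first check property 1. For $D\le1$, this area bound is nonincreasing in $|z|$, and integration over a slab of thickness $2r$ suffices. For $1<D<2$, the same integration handles balls whose centres have $|z|\le2r+6$.

In any other ball of radius $r\ge1$, we have $t\ge r/3$. At each height, the ball meets at most $C(1+nr/t)^2$ needles. Since $s\le3$, their total area is at most $C(1+r^2t^{D-3})\le Cr^{D-1}$. Integration in $z$ gives property 1.

Let a total current $I_0>0$ flow along the cores, with density

$$\mathbf j=\frac{I_0}{36\,t^{D-1}}\,\partial_zX_j$$

in the $j$th core and zero elsewhere. This is the Piola transform of a constant current. It is therefore divergence-free except for sources of total strength $\pm I_0$ at the ends $|z|=2L$. Since $|\partial_zX_j|\le C$ and $D<2$,

$$\|\mathbf j\|^2\le CI_0^2L^{2-D},\qquad|\Gamma\mathbf j|\le CI_0L^{-2}\quad\text{for }|z|\le L .\tag{10}$$

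Let $g$ be the odd function equal to $Lz/3$ on $[0,3]$, to $L$ on $[3,L]$, and to $z$ beyond $L$. Write $x_\perp=(x_1,x_2)$, and define

$$\psi=\max_j\min\Big\{1,\big(2-|x_\perp-t\xi_j|_\infty/s\big)_+\Big\},\qquad\phi=(z-g(z))\,\psi .$$

The cutoff $\psi$ equals one on the cores, and $\phi$ vanishes outside $W$ and for $|z|\ge L$. Our trial field is

$$P_t=\nabla\phi+i\mathbf j,\qquad E_t=\begin{cases}e_z-\nabla\phi,&|z|<L,\\ e_z-i\Gamma\mathbf j,&|z|>L.\end{cases}$$

In both regions, $\mathrm{Im}(\bar E_t\cdot P_t)=g'(z)\,\mathbf j\cdot e_z\ge0$. In $B_3$, we have $E_*=L/3$ and $J_*=1+iI_0/36$. Thus properties 2 and 3 hold, with $\Pi=LI_0/108$.

Since $\Gamma\nabla\phi=\nabla\phi$, the residual is $i\Gamma\mathbf j$ for $|z|<L$ and zero elsewhere. Also $|\nabla\phi|\le CL/s$, $\int_Ws^{-2}\le Cn^2L$ and $|W|\le CL^D$. With (10), these give

$$U\le C\big(I_0^2L^{2-D}+n^2L^3\big),\qquad\Delta\le CI_0^2L^{D-4}.$$

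Choose $I_0=\delta QL^{D-1}$. Then

$$\frac{\eta U+\Delta/\eta}\Pi\le C\Big[\delta+\frac{n^2L^{3-D}}{\delta Q^2}+\frac{\delta Q^2}{L^{2(3-D)}}\Big].\tag{11}$$

If $L\le\delta L_D$, then $n^2L^{3-D}\le4\delta^2Q^2$. If $L^{3-D}\ge Q$, the last term is at most $\delta$. For a small fixed $\delta$, Lemma 3 therefore gives

$$\mathcal E(6L)\ge cQL^{D/2}\qquad\text{for }Q^{1/(3-D)}\le L\le\delta L_D .\tag{12}$$

The gap between the ranges of $R$ in (9) and (12) is only a constant factor. Monotonicity of $\mathcal E$ covers this gap and all larger $R$. Part (b) is proved.

## V. Discussion of the enhancement law

For large samples, the optimal enhancement is of order $Q^{\gamma(D)}$, with

$$\gamma(D)=\begin{cases}\dfrac3{3-D},&0<D\le1,\\[2mm] 1+\dfrac D2,&1\le D\le2,\\[2mm] \dfrac{6-D}{6-2D},&2\le D<3,\end{cases}$$

up to a possible logarithm at $D=2$. An isolated resonant sphere gives the exponent $1$, so $\gamma-1$ measures the gain due to geometry. For example, $\gamma(1.8)=1.9$ and $\gamma(2.5)=3.5$.

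The three regimes reflect how far power can travel before it is absorbed. Below $D=1$, a long wire must become thin. Between $1$ and $2$, wires of unit thickness carry power over a distance $Q$. Above $2$, dipole coupling through a dilute cloud reaches further than any such wire. The last crossover is the counterpart of one known for free particles with power-law hopping [17].

The volume bound of [6] gives $CQR^{D/2}$ in our setting. The theorem shows that its order is attained for $R\le L_D$, and that it overestimates the optimum without limit as $R\to\infty$.

At the Fröhlich resonance, $Q\approx9\varepsilon_d/\mathrm{Im}\,\varepsilon_m$, so the prediction of [4] is approximately $\exp(Qr/6)$. Part (a) excludes such growth, both for the field in a cavity and for the field averaged at scale $l_0$. Nonlinear effects are not needed to stop it.

### A. Other frequencies and a weaker mass law

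Part (b) is not confined to $\mathrm{Re}\,\varepsilon_m=-2\varepsilon_d$, since the microstructure can be tuned to any negative permittivity. Part (a) also excludes the off-resonant growth $e^{2r}$ proposed in [4].

One may impose (1) only on balls centred at the observation point. This is the mass-radius law used in [4]. The first estimate in (6), and the rest of Sec. III at the origin, use only these balls. The enhancement is then at most $CQ^{3/(3-D)}$ for every $D<3$.

For $D<2$, this weaker law gives exactly that order. Take $n=1$ and $L=(\delta Q)^{2/(3-D)}$ in Sec. IV D, so that (11) is again at most $C\delta$. Lemma 3 applies with property 1 restricted to centred balls.

## VI. Conclusion

Under the fractal mass bound (1), the largest quasi-static enhancement is of order $Q\min(R,L_D)^{D/2}$, with $L_D$ given by (2). It grows as the square root of the available metal volume and then saturates at a power of the quality factor.

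At $D=2$ we have determined the exponent only: the saturated value lies between $cQ^2$ and $CQ^2\ln Q$. The constants have not been optimized. The upper bound covers every structure obeying (1), random aggregates included. The structures that attain it are designed composites with features finer than $l_0$, and we do not claim that aggregates of identical spheres reach the same exponents. All results concern the linear, local, quasi-static model.
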